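\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbf I}
\newcommand{\mass}{\mathbf M}
\newcommand{\Max}{\mathcal M}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fillvol}{\operatorname{Fillvol}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\rstr}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal estimates for weakly differentiable cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q15, 46E35, 53C65}

\begin{abstract}
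We determine, up to a bounded factor, the best constant in the estimate of a cochain on a given integral cycle by the $L^p$-norm of an upper gradient. In $\R^n$ it is the best constant for smooth forms, which is a negative Sobolev norm of the cycle. In Lie groups the same holds up to the filling volume. No growth condition is needed. For cycles with mass growth of order $\alpha$ we deduce the Morrey-Sobolev inequality of Rajala and Wenger with the optimal H\"older exponent $1-(n-\alpha)/p$, and we settle the borderline case $p=n-\alpha$. The main tool is a weighted comparison of integral and real fillings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A function on $\R^n$ whose gradient lies in $L^p$, $p>n$, is H\"older continuous. Rajala and Wenger \cite{RW} extended this principle from points to cycles of higher dimension. Let $G$ be a connected $n$-dimensional Lie group with a left-invariant Finsler metric and the Hausdorff $n$-measure, and let $0\le m\le n-1$. We write $\I_m(G)$ for the integral $m$-currents of \cite{AK} and $\I_m^0(G)$ for the cycles among them; for $m=0$ this means that the multiplicities add up to zero. A \emph{cochain} is a function $\omega:\I_m^0(G)\to\overline\R$ with $\omega(0)=0$ and $|\omega(T)|\le|\omega(T+T')|+|\omega(T')|$. For a Borel function $g:G\to[0,\infty]$ put
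$$
\Fill_g(T)=\inf\Big\{\int g\,d\|S\|: S\in\I_{m+1}(G),\ \partial S=T\Big\},
$$
and let $\fillvol(T)=\Fill_1(T)$. Then $g$ is an \emph{upper gradient} of $\omega$ if $|\omega|\le\Fill_g$.

Suppose that $0\le\alpha\le m$ and
\begin{equation}\label{growth}
\|T\|(B(x,r))\le Ar^\alpha\quad\text{for all }x\in G\text{ and }r>0.
\end{equation}
The main theorem of \cite{RW} states that if $p>n-\alpha$ and $\fillvol(T)\le1$, then
\begin{equation}\label{old}
|\omega(T)|\le C\,\fillvol(T)^{1-\frac n{p+\alpha}}\|g\|_p,
\end{equation}
where $C$ depends on $A$, $\mass(T)$, $\alpha$, $p$ and $G$. A version with an averaged form of \eqref{growth} is \cite[Theorem 4.1]{RW}. The estimates behind \eqref{old} were used in \cite{PRW} to identify additive cochains on real polyhedral chains with Sobolev forms.

Three questions are left open in \cite{RW}: whether the exponent in \eqref{old} can be improved, how far the growth condition is necessary, and whether $T$ has positive capacity when $p=n-\alpha$ and $\alpha<m$. We answer all three.

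\subsection{Continuity of cochains in Lie groups}
Let $1<p<\infty$ and $q=p/(p-1)$. The capacity of $\{T\}$ in the sense of \cite{RW} is $\capa_p(T)=\inf\{\|g\|_p^p:\Fill_g(T)\ge1\}$. Since $\Fill_g$ is itself a cochain with upper gradient $g$, the number $\capa_p(T)^{-1/p}$ is exactly the best constant in the inequality $|\omega(T)|\le C\|g\|_p$. Fix a left-invariant Riemannian metric and put
$$
\|T\|_{-1,q}=\sup\{T(\psi):\|\psi\|_p+\|\nabla\psi\|_p\le1\},
$$
where $\psi$ runs over the smooth compactly supported $m$-forms.

\begin{theorem}\label{thm:main}
For every $T\in\I_m^0(G)$ we have
$$
C^{-1}\|T\|_{-1,q}\le\capa_p(T)^{-1/p}\le C\big(\|T\|_{-1,q}+\fillvol(T)\big),
$$
where $C$ depends only on $p$, $G$ and the metrics. In particular, $\capa_p(T)>0$ if and only if $T$ bounds an integral current and $\|T\|_{-1,q}<\infty$.
\end{theorem}

Thus a Sobolev condition, which is both necessary and sufficient, replaces \eqref{growth}. The filling volume cannot simply be omitted, because $T$ may fail to bound. In Euclidean space it can be omitted, and general cochains behave no worse than smooth forms.

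\begin{corollary}\label{cor:eucl}
Let $T\in\I_m^0(\R^n)$ and $\|T\|^\circ=\sup\{T(\psi):\|d\psi\|_p\le1\}$. Then
$$
C^{-1}\|T\|^\circ\le\capa_p(T)^{-1/p}\le C\|T\|^\circ,\qquad C=C(n,p).
$$
\end{corollary}

For cycles satisfying \eqref{growth} we obtain the sharp form of \eqref{old}.

\begin{theorem}\label{thm:holder}
Let $0\le\alpha\le m$. Suppose that $p>n-\alpha$, or that $p=n-\alpha$ and $\alpha<m$. If $T\in\I_m^0(G)$ satisfies \eqref{growth} and $\omega$ has the upper gradient $g$, then
$$
|\omega(T)|\le C\Big(A^{\frac1p}\,\mass(T)^{\frac{n-\alpha-1}p}\,\fillvol(T)^{1-\frac{n-\alpha}p}+\fillvol(T)\Big)\|g\|_p,
$$
where $C$ depends only on $\alpha$, $p$, $G$ and the metric. If $G=\R^n$, the second summand can be dropped.
\end{theorem}

The new exponent exceeds the one in \eqref{old} by $\alpha(p+\alpha-n)/(p(p+\alpha))$, and it cannot be increased in any $G$; see Example~\ref{ex:sharp}. The range of $p>1$ is also complete. Capacity can vanish when $p<n-\alpha$ by \cite[Proposition 4.19]{RW}, and the estimate fails for $p=n-m$ and $\alpha=m$ by \cite[Example 4.4]{RW}, the case $m=0$ being classical. For $G=\R^n$, $m\ge1$ and $\alpha=0$, the borderline case reads $|\omega(T)|\le C\mass(T)\|g\|_n$. When $\omega$ is a differential form, this is an inequality of Bourgain and Brezis \cite{BB}.

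\subsection{Real and integral fillings}
By duality, Sobolev norms of $T$ control fillings with real coefficients. An upper gradient, however, only sees integral fillings, and these can be more expensive than real ones \cite{LCY}. The following theorem closes this gap. Here $\Max$ denotes the Hardy-Littlewood maximal operator.

\begin{theorem}\label{thm:weighted}
Let $Q\subset\R^n$ be a closed cube and let $g:Q\to[0,\infty]$ be lower semicontinuous, extended by zero. Let $V$ be a normal $(m+1)$-current supported in $Q$ whose boundary is integral. Then there is an integral current $S$ supported in $Q$ with $\partial S=\partial V$ and
$$
\mass(S)\le C\mass(V),\qquad \int g\,d\|S\|\le C\int\Max g\,d\|V\|,
$$
where $C$ depends only on $n$.
\end{theorem}

Young \cite{Yo} proved that $\fillvol(T)\le C_\nu\fillvol(\nu T)$ in $\R^n$ and asked whether the integral and real filling volumes are comparable. The recent preprint \cite{NIF} shows that they are. This is the case $g\equiv1$ of Theorem~\ref{thm:weighted}, for which we claim no novelty. What we need in addition is control of where the filling lies, which the weight provides. Our proof does not use \cite{NIF}, and we have not compared the two arguments.

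We reduce $V$ modulo $\Z$ and measure its flux through small simplices with a strictly concave norm on $\R/\Z$. The total flux is monotone in the scale, and where it hardly changes, $V$ is close to a plane with constant multiplicity. At these places the flux can be lifted to $\R$ consistently. The other places satisfy a Carleson packing condition, and they form the integral filling. Packing the obstructions to orientability in a subdivided half-space follows Young \cite{Yo}. Detecting flatness by a defect of monotonicity on slices is an idea of Cheeger, Kleiner and Naor \cite{CKN}. In the borderline estimate we use telescoping $L^1$-norms of mollifications, as in \cite{ASW,St}, and Hedberg's splitting \cite{He}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} lists the facts about flat chains that we use. Section~\ref{sec:circle} contains the local structure result for cycles with coefficients in $\R/\Z$. We prove Theorem~\ref{thm:weighted} in Section~\ref{sec:fill} and the results on cochains in Section~\ref{sec:lie}.

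\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\T=\R/\Z$, and let $|\theta|$ be the distance from $\theta\in\T$ to $0$. We put $I_1\mu(x)=\int|x-y|^{1-n}d\mu(y)$. An ordered $k$-simplex in $\R^n$ is identified with its vertices, and sets of simplices are measured with Lebesgue measure on $(\R^n)^{k+1}$. The value of $C$ may change from line to line. For normal and integral currents we refer to \cite{Fe}.

\subsection{Flat chains}
Let $V$ be a flat $d$-chain of finite mass in $\R^n$ with coefficients in $\Z$, $\R$ or $\T$, and let $k=n-d$. The slice of $V$ by almost every oriented $k$-plane is a measure with values in the coefficient group \cite[\S\S2, 3]{Wh2}. If $\sigma$ is a $k$-simplex or $k$-cube in this plane, the \emph{flux} $V\cdot\sigma$ is the measure of $\sigma$. For polyhedral $V$ it is the intersection number. We have $V\cdot\partial\tau=\pm\partial V\cdot\tau$ and
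\begin{equation}\label{slice}
\int_{\{y:\,\sigma+y\subset U\}}|V\cdot(\sigma+y)|\,dy\le C\,\mathcal H^k(\sigma)\,\|V\|(U).
\end{equation}
Hence flat convergence implies convergence of $V\cdot(\sigma+y)$ in $L^1(dy)$. For $s>0$ and almost every $y$ put
$$
V^{s,y}=\sum_\sigma(V\cdot\sigma)\,{*\sigma},
$$
where $\sigma$ runs over the $k$-faces of the grid $y+s\Z^n$ and $*\sigma$ is the dual $d$-face. We use the following results.
\begin{itemize}
\item[(F1)] The map $V\mapsto V^{s,y}$ commutes with $\partial$. If $T$ is a cycle, then $T-T^{s,y}=\partial H_y$, where $H_y$ has the same coefficient group and the mean of $\mass(H_y)$ over $y$ is at most $Cs\mass(T)$ \cite{Wh1}.
\item[(F2)] A sequence of flat $\T$-chains in a fixed ball with bounded masses and boundary masses has a flat convergent subsequence \cite[\S7]{Fl}.
\item[(F3)] A flat chain of finite mass is rectifiable if almost all of its slices by $k$-planes parallel to coordinate planes are atomic \cite{Wh2}.
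\item[(F4)] A $d$-chain in a $d$-plane has constant multiplicity on every ball which misses its boundary \cite{DH}.
\end{itemize}

\section{Cycles with coefficients in the circle}\label{sec:circle}

In this section and the next we put $d=m+1$ and $k=n-d$, and we assume $k\ge1$. A \emph{cubical chain} is a finite real combination of $d$-faces of a grid whose mesh lies in $2^\Z$. Let $V$ be a cubical chain with integral boundary and put
$$
c(\sigma)=V\cdot\sigma \bmod \Z.
$$
Then $c(\partial\tau)=0$ for every $(k+1)$-simplex or cube $\tau$ in general position.

\subsection{Definition of the defect}
Let $N(\theta)=|\theta|(1-|\theta|)$ for $\theta\in\T$. If $\theta,\theta'\in[0,1]$, then $N(\theta)+N(\theta')-N(\theta+\theta')$ equals $2\theta\theta'$ or $2(1-\theta)(1-\theta')$, according as $\theta+\theta'\le1$ or not. So $N$ is subadditive, and for any finite family with at least two members
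\begin{equation}\label{concave}
\sum_lN(\theta_l)-N\Big(\sum_l\theta_l\Big)\ge2|\theta_1||\theta_2|.
\end{equation}

A \emph{tile} of scale $s\in2^\Z$ is either a cube $y+[0,s]^I$, where $I$ is a set of $k$ coordinate directions, or a simplex
$$
\Big\{y+\sum t_la_l:1\ge t_1\ge\dots\ge t_k\ge0\Big\},\qquad a_1,\dots,a_k\in B(0,s).
$$
A tile splits into $2^k$ \emph{children} of scale $s/2$, which we orient like the tile. For a simplex we use the Freudenthal subdivision: the descendants of generation $i$ are cut out by the hyperplanes on which some $t_l$ or $t_l-t_{l'}$ lies in $2^{-i}\Z$. The edge vectors of a child are a permutation of the $a_l/2$.

Let $\mu_s$ be the following measure on tiles of scale $s$. On cubes it is $s^{-k}dy$ times counting measure in $I$. On simplices it is $s^{-k}dy$ times the uniform probability in $(a_1,\dots,a_k)$. For each type of tile and each $\phi\ge0$ we then have
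\begin{equation}\label{children}
\int\sum_{\sigma'\text{ child of }\sigma}\phi(\sigma')\,d\mu_s(\sigma)=\int\phi\,d\mu_{s/2}.
\end{equation}
Define the \emph{defect} by
$$
D(\sigma)=\sum_{\sigma'\text{ child of }\sigma}N(c(\sigma'))-N(c(\sigma))\ge0,\qquad D_s(U)=\int_{\sigma\subset U}D\,d\mu_s.
$$
If $\sigma',\sigma''$ are distinct descendants of $\sigma$ of generation $i$, then telescoping and \eqref{concave} give
\begin{equation}\label{two}
2|c(\sigma')||c(\sigma'')|\le\sum D(\rho),
\end{equation}
where $\rho$ runs over the descendants of generations $0,\dots,i-1$.

\begin{lemma}\label{lem:sum}
We have $\sum_{s\in2^\Z}D_s(U)\le C\|V\|(U)$ for every Borel set $U$.
\end{lemma}

\begin{proof}
Let $E_s=\int_{\sigma\subset U}N(c(\sigma))\,d\mu_s$. Then $D_s(U)\le E_{s/2}-E_s$ by \eqref{children}, and $E_s\le C\|V\|(U)$ by \eqref{slice}.
\end{proof}

For $x\in\R^n$, $r\in2^\Z$ and $K\ge1$ we define the scale invariant quantity
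$$
\Delta_K(x,r)=r^{-d}\sum_{s\le Kr}\frac sr\,D_s(B(x,Kr)).
$$

\subsection{Cycles with small defect}
The defect makes sense for any flat $\T$-cycle of locally finite mass. We first treat the case where it vanishes.

\begin{lemma}\label{lem:rigid}
Let $W$ be a flat $d$-cycle in $\R^n$ with coefficients in $\T$ and locally finite mass. If $D=0$ almost everywhere at every scale, then $W$ is an oriented $d$-plane with a constant multiplicity, possibly zero.
\end{lemma}

\begin{proof}
Consider almost any $k$-plane $L$ and almost any simplex in $L$. The slice of $W$ does not charge the boundaries of the descendants of this simplex. By \eqref{two}, at most one descendant in each generation has nonzero flux. So the slice is concentrated at one point of the simplex. As the simplex can be arbitrarily large, almost every slice is zero or a single atom.

By (F3), applied locally and in generic orthonormal coordinates, $W$ is rectifiable. Let $\Gamma$ be the set where its multiplicity is nonzero. By the coarea formula, almost every $k$-plane meets $\Gamma$ at most once. After discarding a null set, $\Gamma$ is a countable disjoint union of subsets of $C^1$-submanifolds, each consisting of density points. Let $P_x$ be the affine tangent plane at $x\in\Gamma$.

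Suppose that $x,y\in\Gamma$ satisfy $y\notin P_x$ and $x\notin P_y$. Then some $k$-plane $L$ through $x$ and $y$ is transverse to $P_x$ and $P_y$. Each plane near $L$ meets the two submanifolds in a pair of points near $(x,y)$. The map from planes to pairs is a $C^1$-submersion, because the two points can be moved independently. Thus a set of planes of positive measure meets $\Gamma$ twice, a contradiction.

Hence $y\in P_x$ or $x\in P_y$ for all $x,y\in\Gamma$. For fixed $x$, almost every $y\in\Gamma\cap P_x$ has $P_y=P_x$. By Fubini's theorem $P_x=P_y$ for almost every pair. So $W$ lies in one plane, and (F4) applies.
\end{proof}

\begin{proposition}\label{prop:structure}
For every $\eta>0$ there are $K,C_*\ge1$ and $\delta_0>0$, depending only on $n$ and $\eta$, with the following property. If $\Delta=\Delta_K(x,r)\le\delta_0$, then there are $\theta\in\T$, an oriented $d$-plane $P$, and a set $\mathcal E$ of measure at most $\eta r^{n(k+1)}$ such that
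$$
|c(\sigma)-(P\cdot\sigma)\theta|\le\eta
$$
for all $k$-simplices $\sigma\subset B(x,8\sqrt n\,r)$ outside $\mathcal E$. If $\theta\ne0$, the left hand side is also at most $C_*\Delta$.
\end{proposition}

\begin{proof}
We may assume $x=0$ and $r=1$. If the claim fails, then for each power $j$ of $2$ there is a chain $V_j$ which violates it with $K=C_*=j$ and $\delta_0=1/j$. Denote its reduction modulo $\Z$ by $W_j$, its flux by $c_j$, and put $\Delta_j=\Delta_j(0,1)\le1/j$.

\emph{Step 1: compactness.} Fix $\rho\ge1$ and let $j$ be large. For $s\le1$ let $e_s$ be the $\mu_s$-integral of $N(c_j(\sigma))$ over the cubes in $B(0,\rho)$. The ancestors of these cubes of scale at most $1$ lie in $B(0,\rho+k)$. Since $N$ is bounded, \eqref{children} gives
$$
e_s\le C_\rho+\sum_{s<s'\le1}D_{s'}(B(0,j)).
$$
Therefore
\begin{equation}\label{es}
e_{1/j}\le C_\rho+1,\qquad\sum_{s\le1/j}s\,e_s\le(2C_\rho+1)/j.
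\end{equation}
The mean over $y\in[0,1]^n$ of the mass of $W_j^{s,y}$ in $B(0,\rho-n)$ is at most $Ce_s$. Moreover, $W_j^{2s,y}$ is the image of $W_j^{s,y}$ under the cellular map which sends the center of each cube of $y+s\Z^n$ to the center of the cube of $y+2s\Z^n$ containing it. This map is $2$-Lipschitz and moves points by at most $\sqrt n\,s$. Hence $W_j^{s,y}-W_j^{2s,y}$ bounds a chain whose mass is locally at most $Cs$ times that of $W_j^{s,y}$. For very small $s$, the chain $W_j^{s,y}$ is a translate of $W_j$ by at most $\sqrt n\,s$.

By \eqref{es} and Chebyshev's inequality, applied for all integers $\rho$ with summable weights, we can thus choose $y_j$ as follows. The cycles $W_j^{1/j,y_j}$ have locally bounded mass, and they differ from $W_j$ by boundaries of chains whose mass tends to $0$ locally. We restrict them to suitable balls and use (F2) and a diagonal argument. Along a subsequence we obtain a limit cycle $W$ of locally finite mass, and $c_j$ converges locally in measure to the flux of $W$. So the defect of $W$ vanishes. By Lemma~\ref{lem:rigid}, $c_j(\sigma)\to(P\cdot\sigma)\theta$ locally in measure for some $P$ and $\theta$. If $\theta=0$, this contradicts the choice of $V_j$. Assume from now on that $\theta\neq0$.

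Say that functions $u_j$ are $O(\Delta_j)$ on a set of finite measure if for each $\eps>0$ there is $C$ such that $\{|u_j|>C\Delta_j\}$ has measure at most $\eps$ for all large $j$. This property passes to finite sums, and to countable unions within a set of finite measure. To reach a contradiction it suffices to find $\theta_j$ such that $c_j(\sigma)-(P\cdot\sigma)\theta_j=O(\Delta_j)$ on bounded sets.

\emph{Step 2: simplices which miss $P$.} Almost every such simplex $\sigma_0$ spans a plane which meets $P$ in one point. This point is interior to a cell $\sigma_0'\ne\sigma_0$ of the Freudenthal triangulation of the plane generated by $\sigma_0$. Both cells are descendants, of the same generation, of one large tile. For $\sigma$ near $\sigma_0$, the corresponding cell $\sigma'$ and the large tile are fixed invertible linear functions of $\sigma$. By \eqref{two} and \eqref{children},
$$
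\int|c_j(\sigma)||c_j(\sigma')|\,d\sigma\le C\Delta_j
$$
on a neighborhood of $\sigma_0$, with $C$ independent of $j$. Since $|c_j(\sigma')|\to|\theta|>0$ in measure, $c_j=O(\Delta_j)$ on this neighborhood. Hence $c_j=O(\Delta_j)$ on every bounded set of simplices which miss $P$.

\emph{Step 3: simplices which meet $P$.} Let $\Omega$ be the open set of simplices which $P$ crosses in their interior with $P\cdot\sigma=1$. Projecting along $P$ shows that $\Omega$ is homeomorphic to a product of $GL_k^+(\R)$ and a Euclidean space, so it is connected. Let $U\subset\Omega$ be a product of $k+1$ balls.

Two generic simplices $\sigma,\sigma'\in U$ which differ in one vertex span a $(k+1)$-simplex $\tau$. Since $P\cap\tau$ is a segment, the other faces of $\tau$ miss $P$. As $c_j(\partial\tau)=0$, Step 2 gives $c_j(\sigma)-c_j(\sigma')=O(\Delta_j)$ as a function of the $k+2$ vertices. Changing one vertex at a time, we get the same on $U\times U$.

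By Fubini's theorem there are $C$ and $\theta_j^U\in\T$ such that $|c_j-\theta_j^U|\le C\Delta_j$ on at least half of $U$ for large $j$. Comparing arbitrary simplices with those in this half, we get $c_j-\theta_j^U=O(\Delta_j)$ on $U$. If $U$ and $U'$ overlap, then $|\theta_j^U-\theta_j^{U'}|\le C\Delta_j$ for some $C$ and large $j$. By connectedness one sequence $\theta_j$ works for all $U$. Exchanging two vertices covers the simplices with $P\cdot\sigma=-1$, and the proof is complete.
\end{proof}

\section{Weighted fillings in Euclidean space}\label{sec:fill}

Most of this section is devoted to the following special case of Theorem~\ref{thm:weighted}.

\begin{proposition}\label{prop:cubical}
Let $V$ be a cubical chain with integral boundary $T$, and let $g\ge0$ be bounded and continuous on $\R^n$. Then $\Fill_g(T)\le C(n)\int\Max g\,d\|V\|$.
\end{proposition}

We use three small parameters, chosen in the following order. First $\lambda\in2^\Z$ depends on $n$, then $\eps<1/10$ depends on $n$ and $\lambda$, and then $\eta<1/(40n)$ depends on $n$, $\lambda$ and $\eps$. Proposition~\ref{prop:structure} then gives $K$, $C_*$ and $\delta_0$. Constants $C$ may depend on all of these, while $C_n$ depends on $n$ alone. We put $a=2\sqrt n$ and require $\lambda\le1/(3a)$.

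\subsection{A triangulation of the half-space}
Let $r_i=r_0\lambda^{-i}$ for $i\ge0$, where $r_0\in2^\Z$ is so small that $r_1$ is at most the mesh of $V$. No constant will depend on $r_0$. A \emph{vertex of level $i$} is a point $v=(x_v,r_v)$ with $r_v=r_i$ and $x_v\in r_i\Z^n$. Order the vertices by decreasing level, and lexicographically within a level.

The half-space $\R^n\times[r_0,\infty)$ is made up of the faces of the grids $r_i\Z^n\times\{r_i\}$ and the boxes $F\times[r_i,r_{i+1}]$, where $F$ is a face of $r_{i+1}\Z^n$. By induction on the dimension, we triangulate each of these cells as the cone from its first vertex over the facets which do not contain that vertex. This yields a triangulation $\mathcal K$ in which each vertex lies in at most $C$ simplices. If $v$ is the first vertex of a simplex, every other vertex $u$ of it satisfies $r_u\in\{r_v,\lambda r_v\}$ and $|x_u-x_v|\le\sqrt n\,r_v$. We call $\R^n\times\{r_0\}$ the \emph{bottom}.

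Say that $v$ \emph{dominates} $u$ if $r_v\in\{r_u,r_u/\lambda\}$ and $|x_u-x_v|\le ar_v$. A function $\beta\ge0$ on the vertices is \emph{Carleson} if
\begin{equation}\label{carleson}
\sum_{x_v\in B(x,\rho),\ r_v\le\rho}\beta(v)r_v^d\le C_0\|V\|(B(x,C_0\rho))
\end{equation}
for all $x$ and $\rho$, where $C_0\ge1$ depends only on $n$ and the parameters. This property is preserved if $\beta(u)$ is replaced by the sum of $\beta$ over the vertices which dominate $u$.

The function $\Delta(v)=\Delta_K(x_v,r_v)$ is Carleson. Indeed, the balls $B(x_v,Kr_v)$ of one level have bounded overlap, so the sum in \eqref{carleson} is at most
$$
C\sum_s\sum_{r_i\ge s/K}\frac s{r_i}\,D_s(B(x,(K+1)\rho)),
$$
and Lemma~\ref{lem:sum} applies. We need the usual Carleson embedding.

\begin{lemma}\label{lem:embed}
If $\beta$ is Carleson and $g_v$ is the mean of $g$ on $B(x_v,C_1r_v)$, then $\sum_v\beta(v)r_v^dg_v\le C\int\Max g\,d\|V\|$, where $C$ depends on $n$, $C_0$ and $C_1$.
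\end{lemma}

\begin{proof}
Let $h>0$. If $g_v>h$, then $B(x_v,(2C_0+1)r_v)$ lies in the open set $U=\{\Max g>h/C\}$. If $U\ne\R^n$, cover $U$ by Whitney balls $B(y_l,\rho_l)$ with $2C_0\rho_l=\dist(y_l,\R^n\setminus U)$ such that the balls $B(y_l,C_0\rho_l)$ have bounded overlap. If $g_v>h$ and $x_v\in B(y_l,\rho_l)$, then $r_v\le\rho_l$. So \eqref{carleson} gives $\sum_{g_v>h}\beta(v)r_v^d\le C\|V\|(U)$. If $U=\R^n$, this follows by letting $\rho\to\infty$. Now integrate over $h$.
\end{proof}

Call $v$ \emph{good} if $\Delta(v)\le\delta_0$, and \emph{bad} otherwise. For good $v$ let $\theta_v$, $P_v$ and $\mathcal E_v$ be given by Proposition~\ref{prop:structure}. Call $v$ \emph{heavy} if it is good, $|\theta_v|\ge1/5$, and $P_v$ meets $B(x_v,2ar_v)$. If $v$ is bad or heavy, then
\begin{equation}\label{lower}
r_v^d\le C\|V\|(B(x_v,Cr_v)).
\end{equation}
For bad $v$ this follows from Lemma~\ref{lem:sum}. For heavy $v$ it follows from \eqref{slice}, because $|c(\sigma)|\ge1/10$ for a definite fraction of the simplices in $B(x_v,3ar_v)$. In particular, only finitely many vertices are bad or heavy.

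\begin{lemma}\label{lem:compare}
Let $u$ be heavy and let $v$ be a good vertex which dominates $u$. If $\eta$ is small enough, then:
\begin{itemize}
\item[(i)] $P_v$ meets $B=B(x_u,3ar_u)$, and $\big||\theta_u|-|\theta_v|\big|\le C_*(\Delta(u)+\Delta(v))$;
\item[(ii)] for one of the orientations of $P_v$, the unit $d$-vectors of $P_u$ and $P_v$ differ by at most $\eps$, and $P_u\cdot\sigma=P_v\cdot\sigma$ for all simplices $\sigma\subset B$ outside a set of measure $\eps r_u^{n(k+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize $x_u=0$ and $r_u=1$, and note that $B\subset B(x_v,4ar_v)$. For $\sigma\subset B$ outside $\mathcal E_u\cup\mathcal E_v$ we have $|(P_u\cdot\sigma)\theta_u-(P_v\cdot\sigma)\theta_v|\le2\eta$. The exceptional set has measure at most $2\lambda^{-n(k+1)}\eta$, so $P_u$ meets some nonexceptional simplex. Then $P_v$ meets it too, and $|\theta_v|\ge1/5-2\eta>2\eta$. The last assertion of Proposition~\ref{prop:structure} now gives (i).

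It also follows that $P_u$ and $P_v$ meet the same nonexceptional simplices. If (ii) failed along a sequence $\eta\to0$, we could pass to limit planes, one of which meets $B(0,2a)$. They would meet the same simplices in $B$ up to a null set, and so they would coincide. Since the intersection numbers converge almost everywhere, this is a contradiction.
\end{proof}

We say that $P_u$ and $P_v$ are \emph{coherent} if they are oriented as in (ii). Next we place the vertices so as to avoid all exceptional sets. Given points $f(v)\in B(x_v,r_v)$, let $f\sigma$ be the affine simplex spanned by the images of the vertices of $\sigma\in\mathcal K$. It lies in $B(x_u,ar_u)$, where $u$ is the first vertex of $\sigma$.

\begin{lemma}\label{lem:vertices}
If $\eps$ and $\eta$ are small enough, $f$ can be chosen in general position such that the following holds. Let $\sigma\in\mathcal K$ be a $k$-simplex with first vertex $u$, and let $v$ be a good vertex which dominates $u$. Then $f\sigma\notin\mathcal E_v$. If $u$ is heavy, then also $P_u\cdot f\sigma=P_v\cdot f\sigma$ for coherent orientations.
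\end{lemma}

\begin{proof}
For independent uniform points $f(v)$, each forbidden event depends on $k+1$ points and has probability at most $C'(\eps+\eta)$. Each point is involved in at most $C''$ events. Here $C'$ and $C''$ depend only on $n$ and $\lambda$. Fix the points one at a time. By Chebyshev's inequality there is a set of positions of positive measure for which no conditional probability grows by more than the factor $2C''$. In the end each conditional probability is $0$ or $1$, and it is at most $(2C'')^{k+1}C'(\eps+\eta)<1$. General position only excludes null sets.
\end{proof}

\subsection{Choice of orientations}
Choose $t\in[1/4,1/3]$ uniformly at random. Call $v$ \emph{active} if it is heavy and $|\theta_v|>t$. Call $u$ \emph{singular} in each of the following two cases:
\begin{itemize}
\item some vertex dominating $u$, possibly $u$ itself, is bad;
\item $u$ is heavy and, for some good $v$ dominating $u$, exactly one of $|\theta_u|$ and $|\theta_v|$ exceeds $t$.
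\end{itemize}
By Lemma~\ref{lem:compare}(i), the probability that $u$ is singular is at most $C\sum\Delta(v)$, summed over the vertices $v$ dominating $u$. So this probability is Carleson.

If $u$ is active and not singular, then every vertex $v$ of the next level which dominates $u$ is active. Indeed, $v$ is good, $|\theta_v|>t$, and $\dist(x_v,P_v)\le ar_v+3ar_u\le2ar_v$.

Choose independent uniform points $\xi_i\in[0,r_{i+1})^n$, independently of $t$. The \emph{parent} $u^+$ of a vertex $u$ of level $i$ is the vertex of level $i+1$ for which $x_{u^+}$ and $x_u$ lie in the same half-open cube of the grid $\xi_i+r_{i+1}\Z^n$. Then $|x_{u^+}-x_u|\le\sqrt n\,r_{i+1}$, so $u^+$ dominates $u$.

We now orient the planes of the active vertices, starting from the highest level. If $u^+$ is active, we make $P_u$ coherent with $P_{u^+}$. Otherwise we keep the given orientation. Whenever we reverse $P_u$, we replace $\theta_u$ by $-\theta_u$. A \emph{conflict} is a pair of active vertices of the same level which dominate each other and whose planes are not coherent.

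\begin{lemma}\label{lem:conflict}
If $\lambda$ is small enough, the probability that $u$ belongs to a conflict is a Carleson function of $u$.
\end{lemma}

\begin{proof}
Fix $t$ and let $b(u)$ be this probability with respect to the $\xi_i$. Let $s(u)=1$ if some vertex of the same level dominating $u$ is singular, and $s(u)=0$ otherwise.

Suppose that $(u,v)$ is a conflict of level $i$ and $s(u)=0$. Then $u^+$ and $v^+$ are active. They lie in equal or adjacent cubes of the shifted grid, so they dominate each other. If they were equal or had coherent planes, the $d$-vectors of $P_u$ and $P_v$ would differ by at most $3\eps$, and these planes would be coherent. So $u^+\ne v^+$ and $(u^+,v^+)$ is a conflict.

The probability that $u^+\neq v^+$ for some $v$ of level $i$ dominating $u$ is at most $C_n\lambda$. This event depends only on $\xi_i$, while the conflicts of level $i+1$ do not depend on $\xi_i$. Hence
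$$
b(u)\le s(u)+C_n\lambda\sum_wb(w),
$$
where $w$ runs over the active vertices of level $i+1$ dominating $u$. Also $b(u)=0$ unless $u$ is heavy. By Lemma~\ref{lem:compare}(i), a heavy $u$ dominated by $w$ has $x_u$ within distance $3ar_i$ of $P_w$. So each $w$ dominates at most $C_n\lambda^{-d}$ heavy vertices of level $i$.

Fix $x$ and $\rho\ge r_0$. Let $b_i$ and $s_i$ be the sums of $b(u)r_i^d$ and $s(u)r_i^d$ over the vertices of level $i$ with $x_u\in B(x,\rho+2ar_i)$. We obtain $b_i\le s_i+C_n\lambda b_{i+1}$, and we fix $\lambda$ with $C_n\lambda\le1/2$. If $r_l\le\rho<r_{l+1}$, then
$$
\sum_{i\le l}b_i\le2\sum_{i\le l}s_i+b_{l+1}.
$$
By \eqref{lower}, $b_{l+1}\le C\|V\|(B(x,C\rho))$. The mean of $s$ over $t$ is Carleson, so averaging over $t$ proves the lemma.
\end{proof}

\subsection{Lifting the flux and the proof of the weighted inequality}
For good $v$ let $\tilde\theta_v\in\R$ represent $\theta_v$. We take $\tilde\theta_v\in(1/4,3/4)$ if $v$ is active, and $|\tilde\theta_v|\le1/2$ otherwise. Put $e_v(\sigma)=\tilde\theta_v\,(P_v\cdot f\sigma)$. This is a real $k$-cocycle on $\mathcal K$ with $|e_v|\le3/4$.

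We define a real $k$-cochain $\tilde c$ on $\mathcal K$. Let $\sigma$ be a $k$-simplex with first vertex $u$.
\begin{itemize}
\item If $\sigma$ lies in the bottom, then $\tilde c(\sigma)=V\cdot f\sigma$.
\item Otherwise, if $u$ is good, $\tilde c(\sigma)$ is the representative of $c(f\sigma)$ nearest to $e_u(\sigma)$.
\item Otherwise $\tilde c(\sigma)$ is a representative of $c(f\sigma)$ in $[-1/2,1/2]$.
\end{itemize}
The coboundary $z=\delta\tilde c$ is an integer valued $(k+1)$-cocycle, because $c(f\partial\tau)=0$.

By Lemma~\ref{lem:vertices}, $e_v(\sigma)$ is within $\eta$ of a representative of $c(f\sigma)$ whenever $v$ is good and dominates $u$. Since $|e_v|\le3/4$ and $\eta<1/40$, it follows that
\begin{equation}\label{small}
|c(f\sigma)|\le9/40\quad\Longrightarrow\quad|e_v(\sigma)|<1/4.
\end{equation}
Hence $|\tilde c(\sigma)|\le5|V\cdot f\sigma|$ for all $\sigma$, and $|\tilde c(\sigma)|\le1$ off the bottom.

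\begin{lemma}\label{lem:zero}
Let $\tau$ be a $(k+1)$-simplex with no $k$-face in the bottom, and let $v$ and $u$ be its first and second vertex. If $u$ is not singular and $v$ belongs to no conflict, then $z(\tau)=0$.
\end{lemma}

\begin{proof}
As $v$ dominates $u$, both vertices are good. Let $\sigma$ be the face opposite to $v$; its first vertex is $u$. We claim that $|e_u(\sigma)-e_v(\sigma)|\le2/3$.

If $|c(f\sigma)|\le9/40$, this follows from \eqref{small}. Otherwise $|\theta_u|,|\theta_v|\ge1/5$ and both planes meet $f\sigma$, so $u$ and $v$ are heavy. Since $u$ is not singular, both are active or neither is. If neither is, then $|e_u|,|e_v|\le t\le1/3$. Suppose that both are. If they have the same level, their planes are coherent by assumption. If not, $u^+$ is active and $|x_{u^+}-x_v|\le ar_v$. Then $P_v$ is coherent with $P_{u^+}$, and hence with $P_u$. In both cases Lemma~\ref{lem:vertices} gives $P_u\cdot f\sigma=P_v\cdot f\sigma$. The claim follows since $|\tilde\theta_u-\tilde\theta_v|\le1/2$.

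So $e_u(\sigma)$ and $e_v(\sigma)$ are near the same representative of $c(f\sigma)$. The other faces of $\tau$ have first vertex $v$. Thus $|\tilde c-e_v|\le\eta$ on all faces, and $|z(\tau)|\le(k+2)\eta<1$.
\end{proof}

If $\tau$ has a $k$-face in the bottom and first vertex $v$, then
$$
|z(\tau)|\le5\sum_{\sigma\subset\tau}|V\cdot f\sigma|\le Cr_v^{-d}\|V\|(B(x_v,Cr_v)),
$$
because $V$ is cubical with mesh at least $r_1$. Only two levels occur here, so this bound is Carleson. For all other $\tau$ we have $|z(\tau)|\le k+2$. By Lemmas~\ref{lem:conflict} and \ref{lem:zero}, $z$ therefore has finite support, and
\begin{equation}\label{beta}
\beta(v)=\mathbb E\sum_{\tau\text{ with first vertex }v}|z(\tau)|\quad\text{is Carleson.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cubical}]
Send the barycenter of each simplex of $\mathcal K$, with first vertex $v$, to an independent uniform point of $B(x_v,r_v)$. Extend this to a map $\pi:\mathcal K\to\R^n$ which is affine on the barycentric subdivision. The dual cell $*\tau$ of a $(k+1)$-simplex has dimension $d$. Define the integral polyhedral chain
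$$
S_0=\sum_\tau z(\tau)\,\pi_\#(*\tau).
$$
Let $v$ be the first vertex of $\tau$. The cell $*\tau$ consists of at most $C$ simplices, whose images lie in $B(x_v,Cr_v)$. The image of any point of $*\tau$ has a density bounded by $Cr_v^{-n}$, since one of its barycentric coordinates is at least $1/(d+1)$. By \eqref{beta} and Lemma~\ref{lem:embed},
$$
\mathbb E\int g\,d\|S_0\|\le C\sum_v\beta(v)r_v^dg_v\le C\int\Max g\,d\|V\|.
$$
Fix an outcome for which the integral is at most its mean.

It remains to correct the boundary. For an affine $l$-chain $\rho$ in general position put
$$
\mathcal A\rho=\pm\sum_\tau(\rho\cdot f\tau)\,\pi_\#(*_0\tau).
$$
Here $\tau$ runs over the $(n-l)$-simplices of the bottom, and $*_0\tau$ is the dual cell within the bottom. With suitable signs, depending on $l$, this is a chain map. It sends a point to a $0$-chain of total multiplicity $1$, since the piecewise affine extension of $f$ to the bottom is at bounded distance from the identity and so has degree $1$. On the bottom we have $z(\tau)=\pm T\cdot f\tau$. As $\delta z=0$, Lefschetz duality gives $\partial S_0=\pm\mathcal AT$.

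Subdivide $T$ into $O(r_0^{-m})$ simplices of diameter at most $r_0$; we may assume that $f$ is in general position with respect to them. By induction on the dimension of a face $\rho$, let $H\rho$ be the cone from a vertex of $\rho$ over the cycle $\mathcal A\rho-\rho-H\partial\rho$. Then $H\rho$ is a sum of at most $C$ simplices of diameter at most $Cr_0$. Hence $\mathcal AT-T=\partial HT$ and $\mass(HT)=O(r_0)$. So $\pm S_0-HT$ is an integral filling of $T$. Since $g$ is bounded, letting $r_0\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
If $m=n-1$, then $V$ is the only compactly supported filling of $\partial V$. So $V$ is integral, and we use $g\le C\Max g$ on $Q$.

Let $m<n-1$, $T=\partial V$ and $J=\int\Max g\,d\|V\|$. We may assume $V\neq0$, and also $0<J<\infty$, since otherwise the case $g=1$ suffices. Put $h=J/\mass(V)$. Choose Lipschitz functions $g_i\ge h$ on $Q$ which increase to $g+h$. Let $\Phi:\R^n\to Q$ be the $1$-Lipschitz folding map generated by the reflections in the faces of $Q$, and let $\tilde g_i=g_i\circ\Phi$. Then $\Max\tilde g_i$ is Lipschitz, and $\Max\tilde g_i\le C(\Max g+h)$ on $Q$.

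By (F1) and \eqref{slice}, for small $s\in2^\Z$ there is $y$ with the following properties. The cubical chain $V^{s,y}$ has integral boundary $T^{s,y}$ and satisfies $\int\Max\tilde g_i\,d\|V^{s,y}\|\le CJ$. Moreover, $T-T^{s,y}$ bounds an integral current of mass $O(s)$. So Proposition~\ref{prop:cubical} gives $\Fill_{\tilde g_i}(T)\le CJ$.

Pushing forward by $\Phi$, we obtain integral fillings $S_i$ of $T$ in $Q$ with $\int g_i\,d\|S_i\|\le CJ$. In particular $\mass(S_i)\le C\mass(V)$. By the Federer-Fleming compactness theorem, a subsequence converges to an integral filling $S$. Lower semicontinuity and monotone convergence give both estimates.
\end{proof}

\section{Cochains in Lie groups}\label{sec:lie}

\subsection{Localization and the capacity of a cycle}
Any two left-invariant Finsler metrics are biLipschitz equivalent, so we work with the Riemannian one. Let $Q=[-2,2]^n$ and $Q^*=(-3,3)^n$, and fix a smooth chart $\kappa$ of $G$ defined near $\overline{Q^*}$. Using a maximal separated set, choose left translates $\kappa_i$ of $\kappa$ such that the sets $\kappa_i((-1,1)^n)$ cover $G$ and the sets $U_i=\kappa_i(Q^*)$ have bounded overlap. Fix a cutoff function $\chi\in C_c^\infty(Q^*)$ which equals $1$ near $Q$. When working in one chart, we do not distinguish a current from its coordinate expression.

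Let $T_i=T\rstr\chi$ in the $i$-th chart. Summing test forms, and conversely using a partition of unity, we see that
\begin{equation}\label{local}
C^{-1}\|T\|_{-1,q}^q\le\sum_i\|T_i\|_{W^{-1,q}(\R^n)}^q\le C\|T\|_{-1,q}^q.
\end{equation}

For lower semicontinuous $g\in L^p(G)$, $g\ge0$, put $g_i=1_Q\,(g\circ\kappa_i)$ and $h_i=I_1(1_Q\Max g_i)$. Define the lower semicontinuous function
$$
\hat g=\sum_i1_{U_i}\big(h_i\circ\kappa_i^{-1}+\|g_i\|_p\big).
$$
The next lemma trades $g$ for the better weight $\hat g$.

\begin{lemma}\label{lem:step}
We have $\Fill_g(T)\le C\|g\|_p\|T\|_{-1,q}+C\Fill_{\hat g}(T)$.
\end{lemma}

\begin{proof}
Let $S$ be an integral filling of $T$. Let $\phi_i=|\kappa_i^{-1}|_\infty$ on $U_i$ and $\phi_i=3$ elsewhere. For $\rho\in(1,2)$, the sets
$$
\Omega_i=\{\min_{l\le i}\phi_l<\rho\}\setminus\{\min_{l<i}\phi_l<\rho\}\subset\kappa_i(Q)
$$
partition $G$. For almost every $\rho$, all $S\rstr\Omega_i$ are integral currents. We construct a real filling of each $\partial(S\rstr\Omega_i)$ in the $i$-th chart.

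Let $\mathcal N=\partial^*(-\nabla^2)^{-1}$, where $\nabla^2$ is the Laplacian. This is convolution with a kernel which is homogeneous of degree $1-n$, and $\partial\mathcal NZ=Z$ for compactly supported cycles $Z$. Put
$$
V_i=\mathcal N\partial(S\rstr\chi)=\mathcal NT_i-\mathcal N(S\rstr d\chi).
$$
Then $\partial V_i=T$ near $Q$. The support of $d\chi$ is at positive distance from $Q$. Together with the Calder\'on-Zygmund inequality this gives
\begin{equation}\label{Vi}
\|V_i\|_{L^q(Q)}\le C\|T_i\|_{W^{-1,q}}+C\|S\|(U_i).
\end{equation}
We also have $\|V_i\|_{L^1(Q)}\le C(\|T\|+\|S\|)(U_i)$.

Since $S-V_i$ has no boundary near $Q$, the cycle $Z_i=\partial((S-V_i)\rstr\Omega_i)$ is a difference of two slices of $S-V_i$ by uniformly Lipschitz functions. It is supported in $Q$, and
$$
\int_1^2\|Z_i\|\,d\rho\le C(\|S\|+\|V_i\|)\rstr Q.
$$
As in \cite{IL}, let $Z_i'$ be the mean of the cones over $Z_i$ with apex in $Q$. Then $\partial Z_i'=Z_i$, and $\|Z_i'\|$ has a density bounded by $C1_QI_1\|Z_i\|$. The normal current $W_i=V_i\rstr\Omega_i+Z_i'$ is supported in $Q$ and has the integral boundary $\partial(S\rstr\Omega_i)$. Let $S_i$ be the integral current which Theorem~\ref{thm:weighted} gives for $W_i$ and $g_i$.

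The mean of $\sum_i\mass(W_i)$ over $\rho$ is at most $C(\mass(T)+\mass(S))$. So for almost every $\rho$ the series $\sum_i\kappa_{i\#}S_i$ converges in mass to an integral filling of $T$. Therefore
$$
\Fill_g(T)\le C\sum_i\int_Q\Max g_i\,d\|V_i\|+C\sum_i\int h_i\,d\|Z_i\|.
$$
We average over $\rho$ and use $\|\Max g_i+h_i\|_{L^p(Q)}\le C\|g_i\|_p$ and \eqref{Vi}. This gives
$$
\Fill_g(T)\le C\sum_i\|g_i\|_p\|T_i\|_{W^{-1,q}}+C\int\hat g\,d\|S\|.
$$
The lemma follows from H\"older's inequality and \eqref{local}, on taking the infimum over $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\partial S=T$, then $T(\psi)=S(d\psi)\le C\int|\nabla\psi|\,d\|S\|$. This gives the lower bound.

For the upper bound let $g\in L^p(G)$. By the Vitali-Carath\'eodory theorem we may assume that $g$ is lower semicontinuous. Let $g^{(0)}=g$ and $g^{(l+1)}=\widehat{g^{(l)}}$, and let $1/p_l=\max\{0,1/p-l/(2n)\}$. We apply the maximal inequality and Young's convolution inequality in each chart and sum over the charts. As long as $p_l<\infty$, we get
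$$
\|g^{(l+1)}\|_p\le C\|g^{(l)}\|_p,\qquad\|g^{(l+1)}\|_{p_{l+1}}\le C\|g^{(l)}\|_{p_l}.
$$
At the first $l\le2n$ with $p_l=\infty$, the bound comes from H\"older's inequality, so $g^{(l)}\le C\|g\|_p$ everywhere. Applying Lemma~\ref{lem:step} $l$ times, we obtain
$$
\Fill_g(T)\le C\|g\|_p\big(\|T\|_{-1,q}+\fillvol(T)\big).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eucl}]
The lower bound follows as before. We have $\|T\|_{-1,q}\le C\|T\|^\circ$, and $\fillvol(T)<\infty$ by the isoperimetric inequality (trivially if $m=0$). Apply Theorem~\ref{thm:main} to the image of $T$ under $x\mapsto sx$. Both $\capa_p(T)^{-1/p}$ and $\|T\|^\circ$ are multiplied by $s^{m+1-n/p}$, while $\fillvol(T)$ is multiplied by $s^{m+1}$. Now let $s\to0$.
\end{proof}

\subsection{Integral estimates under a growth condition}
Let $Y$ be a compactly supported normal $m$-current in $\R^n$ such that $\|Y\|$ and $\|\partial Y\|$ satisfy \eqref{growth}. Fix a smooth probability density $\varphi$ on $[-1/2,1/2]^n$, compactly supported in the interior, which is a product of functions of one variable. For an integer $L\ge2$ we now write $r_j=L^{-j}$ and $\varphi_j=r_j^{-n}\varphi(\cdot/r_j)$, and we put
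$$
Y_j=Y*\varphi_j*\varphi_{j+1}*\cdots\qquad(j\ge0).
$$
Then $Y_j=Y_{j+1}*\varphi_j$, $Y_j\to Y$, and $|Y_j|\le CAr_j^{\alpha-n}$. We take $|Y_j|=\sum_I|Y_j^I|$, the sum over the components. The numbers $\|Y_j^I\|_1$ increase with $j$ and are at most $C\mass(Y)$.

There are vector fields $H_j$ with $\|H_j\|_1\le Cr_j$ whose divergence is the Dirac mass minus $\varphi_j$. Summing the differences $Y_{j+1}-Y_j$ gives
\begin{equation}\label{LP}
\|Y\|_{W^{-1,q}}\le C\|Y_0\|_q+C\Big\|\sum_{j\ge0}v_j\Big\|_q,\qquad v_j=|H_j|*|Y_{j+1}|.
\end{equation}
For $p>n-\alpha$ the triangle inequality will suffice. In the borderline case we must use the fact that $Y$ cannot concentrate on sets of dimension less than $m$ over many scales.

\begin{proposition}\label{prop:end}
If $0\le\alpha<m$ and $p=n-\alpha$, then
$$
\|Y\|_{W^{-1,q}}^q\le CA^{q-1}(\mass(Y)+\mass(\partial Y)).
$$
\end{proposition}

\begin{proof}
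Fix $0<\gamma<\min\{q-1,1/m\}$. For a function $h\ge0$ put
$$
X(h,r)=r^{-\alpha\gamma}\sum_P\Big(\int_Ph\Big)^{1+\gamma},
$$
where $P$ runs over the cubes of the grid $r\Z^n$. If $h\,dx$ satisfies \eqref{growth} with constant $CA$, then $X(h,r)\le CA^\gamma\|h\|_1$. Convolution with a probability measure preserves \eqref{growth}. Let $X_j=X(|Y_{j+1}|,r_j)$. We first show, for a suitable $L$, that
\begin{equation}\label{sumX}
\sum_{j\ge0}X_j\le CA^\gamma(\mass(Y)+\mass(\partial Y)).
\end{equation}
Until $L$ is fixed, $C$ does not depend on $L$.

Let $j\ge1$, $h=Y_{j+1}$, $r=r_j$ and $R=r_{j-1}$. Fix a component $I$ and write $x=(x',x'')\in\R^I\times\R^{I^c}$. Let $U$ be the convolution of $h^I$ with the $x''$-factor of $\varphi_{j-1}$, in the variable $x''$ only. The same convolution of $|h^I|$ equals $|U|+e$ with $e\ge0$. Since $Y_{j-1}^I$ is a convolution of $U$ with a probability measure,
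$$
\|e\|_1=\|h^I\|_1-\|U\|_1\le\|Y_{j+1}\|_1-\|Y_{j-1}\|_1.
$$
Let $P'\subset\R^I$ and $P''\subset\R^{I^c}$ be grid cubes of sides $r$ and $R$. Put $u(x')=\int_{3P''}|U|\,dx''$. Then
\begin{equation}\label{column}
\int_{P'\times P''}|h^I|\le\int_{P'}u+\int_{P'\times3P''}e,
\end{equation}
and the last integral is at most $CAR^\alpha$.

For $i\in I$, the formula for the boundary expresses $\partial_ih^I$ as a signed sum of one component of $\partial h$ and of $x''$-derivatives of components of $h$. We move these derivatives to the kernel and get
$$
u+R|\nabla u|\le C\int_{5P''}(|h|+R|\partial h|)\,dx''.
$$
Let $\hat P\subset\R^I$ be a grid cube of side $R$. By H\"older's inequality and the embedding of $W^{1,1}(\hat P)$ in $L^{1+\gamma}(\hat P)$,
$$
\sum_{P'\subset\hat P}\Big(\int_{P'}u\Big)^{1+\gamma}\le r^{m\gamma}\int_{\hat P}u^{1+\gamma}\le CL^{-m\gamma}\Big(\int_{\hat P\times5P''}|h|+R|\partial h|\Big)^{1+\gamma}.
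$$
The sum of $(\int_P|h^I|)^{1+\gamma}$ over the cubes $P$ of side $r$ in $P'\times P''$ is at most $(\int_{P'\times P''}|h^I|)^{1+\gamma}$. So we raise \eqref{column} to the power $1+\gamma$ and sum over $P'$, $P''$ and $I$. This gives
\begin{equation}\label{rec}
X_j\le CL^{-(m-\alpha)\gamma}X(|h|,R)+C_LA^\gamma\big(\|Y_{j+1}\|_1-\|Y_{j-1}\|_1+R\,\mass(\partial Y)\big).
\end{equation}
Next, $|h|*\varphi_j=|Y_j|+e'$ with $e'\ge0$ and $\|e'\|_1=\|Y_{j+1}\|_1-\|Y_j\|_1$. For cubes $P$ of side $R$ we have $\int_P|h|\le\int_{3P}|h|*\varphi_j$. Therefore
$$
X(|h|,R)\le CX_{j-1}+CA^\gamma(\|Y_{j+1}\|_1-\|Y_j\|_1).
$$
Insert this in \eqref{rec}. Since $\alpha<m$, we can fix $L$ such that the coefficient of $X_{j-1}$ is at most $1/2$. The remaining terms telescope or form a geometric series, and $X_0\le CA^\gamma\mass(Y)$. This proves \eqref{sumX}.

From $|Y_j|\le|Y_{j+1}|*\varphi_j$ we get $\int|Y_j|^{1+\gamma}\le Cr_j^{-p\gamma}X_j$. Hence
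$$
\int v_j^{1+\gamma}\le Cr_j^{1+\gamma-p\gamma}X_{j+1},\qquad v_j\le a_j:=CAr_j^{1-p}.
$$
The numbers $a_j$ increase geometrically, since $p>1$. At a given point let $\Sigma=\sum_ja_j^{q-1-\gamma}v_j^{1+\gamma}$. We use $v_j\le a_j$ when $a_j^q\le\Sigma$, and $v_j^{1+\gamma}\le\Sigma a_j^{1+\gamma-q}$ otherwise. Both resulting series are geometric, so $\sum_jv_j\le C\Sigma^{1/q}$. Because $(p-1)(q-1)=1$, the powers of $r_j$ cancel when we integrate $\Sigma$. Thus
$$
\Big\|\sum_jv_j\Big\|_q^q\le CA^{q-1-\gamma}\sum_jX_{j+1}.
$$
Finally $\|Y_0\|_q^q\le CA^{q-1}\mass(Y)$, and the proposition follows from \eqref{LP} and \eqref{sumX}.
\end{proof}

\subsection{The proof of H\"older continuity and its sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Write $M=\mass(T)$ and $F=\fillvol(T)$. We may assume that $T\ne0$ and $F<\infty$. Choose an integral filling $S$ with $\mass(S)\le2F$. By Theorem~\ref{thm:main} it suffices to estimate $\|T\|_{-1,q}$. The measures $\|T_i\|$ and $\|\partial T_i\|$ satisfy \eqref{growth} with constant $CA$, and their total masses add up to at most $CM$.

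If $p=n-\alpha$ and $\alpha<m$, then \eqref{local} and Proposition~\ref{prop:end} give $\|T\|_{-1,q}\le CA^{1/p}M^{1-1/p}$, as required.

Next let $p>n-\alpha$ and $\alpha<n-1$, and take $L=2$. Since $T_i=\partial(S\rstr\chi)+S\rstr d\chi$, the mollifications of the $T_i$ satisfy
$$
\sum_i\|(T_i)_j\|_1\le C\min\{M,F/r_j\},\qquad|(T_i)_j|\le CAr_j^{\alpha-n}.
$$
By \eqref{local}, \eqref{LP} and Minkowski's inequality,
$$
\|T\|_{-1,q}\le C\sum_{j\ge0}r_j\min\{M,F/r_j\}^{1/q}(Ar_j^{\alpha-n})^{1/p}.
$$
For $r_j\le F/M$ the exponent of $r_j$ is $1-(n-\alpha)/p>0$. For $r_j\ge F/M$ it is $(1+\alpha-n)/p<0$. So the sum is at most a constant times the value of the summand at $r_j=F/M$. This value is $A^{1/p}M^{(n-\alpha-1)/p}F^{1-(n-\alpha)/p}$.

Finally let $\alpha=m=n-1$. Then $S$ is given by a $BV$-function $u$ with $\|u\|_1\le CF$. By \eqref{growth} and the Poincar\'e inequality, $u$ has $BMO$-norm at most $CA$ in each chart. The John-Nirenberg inequality gives $\int_Q|u-u_Q|^q\le CA^{q-1}\int_Q|u-u_Q|$, where $u_Q$ is the mean on $Q$. Summing over the charts, we get
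$$
\|T\|_{-1,q}\le C\|u\|_q\le C(A^{1/p}F^{1-1/p}+F).
$$

If $G=\R^n$, the dilation $x\mapsto sx$ multiplies $A$, $M$ and $F$ by $s^{m-\alpha}$, $s^m$ and $s^{m+1}$. The first summand in the theorem is then multiplied by $s^{m+1-n/p}$. So the second summand disappears as in the proof of Corollary~\ref{cor:eucl}.
\end{proof}

\begin{example}\label{ex:sharp}\upshape
We work in the chart $\kappa$. Let $r>0$ be small, and let $y_l$ be the points of $r^{\alpha/n}\Z^n\cap[-1,1]^n$. Their number is comparable to $r^{-\alpha}$. Let $S$ be the sum of the $(m+1)$-discs of radius $r$ centered at the $y_l$ and parallel to the first $m+1$ axes, each with multiplicity $\lceil r^{\alpha-m}\rceil$. Put $T=\partial S$.

A ball of radius $\rho$ has $\|T\|$-measure at most $Cr^{\alpha-m}\rho^m$ if $\rho\le r$, at most $Cr^\alpha$ if $r\le\rho\le r^{\alpha/n}$, and at most $C\min\{\rho^n,1\}$ for larger $\rho$. So \eqref{growth} holds with $A$ independent of $r$. Moreover, $\mass(T)\le C$, and $\mass(S)$ is comparable to $r$. Let $\zeta$ be a cutoff function which equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. Put
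$$
\psi=\sum_l\zeta\Big(\frac{x-y_l}r\Big)(x-y_l)_1\,dx_2\wedge\dots\wedge dx_{m+1}.
$$
The linear cochain $\omega(T')=T'(\psi)$ has the upper gradient $g=C|d\psi|$, and $\|g\|_p\le Cr^{(n-\alpha)/p}$. Since $\omega(T)=S(d\psi)\ge r/C$, we obtain
$$
|\omega(T)|\ge C^{-1}r^{1-\frac{n-\alpha}p}\|g\|_p,\qquad\fillvol(T)\le Cr.
$$
Letting $r\to0$ shows that the exponent in Theorem~\ref{thm:holder} cannot be increased, even for smooth forms.
\end{example}

\end{document}
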